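\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools,esint}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hf}{{\mathbb H}}
\newcommand{\Sp}{{\mathbb S}_+}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
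\newtheorem{example}{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The regular set of almost minimizers for a sublinear system]
{The regular set of almost minimizers for a sublinear system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Silva, Jeon and Shahgholian proved that, for vector-valued almost minimizers of
$$
\int_D\left(|\D\uu|^2+\frac2{1+q}\left(\la_+(x)|\uu^+|^{1+q}+\la_-(x)|\uu^-|^{1+q}\right)\right)dx,\quad 0<q<1,
$$
the regular part of the free boundary is relatively open and of class $C^{1,\ga}$. We give a short, self-contained proof, based on the convexity of the energy and one linearization. It needs no Weiss formula, epiperimetric inequality or a priori growth estimate. It also gives $\ga=\al/2$, where $\al$ is the exponent of the gauge and of the coefficients.
\end{abstract}

\maketitle

\tableofcontents

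\section{Introduction}

\subsection{The sublinear system}
Fix $n\ge2$, $m\ge1$, $0<q<1$, $0<\al<2$ and $M\ge1$. On an open set $D\subset\R^n$ we are given coefficients $\la_\pm$ with
\begin{equation}\label{eq:M}
1/M\le\la_\pm\le M,\qquad|\la_\pm(x)-\la_\pm(y)|\le M|x-y|^\al.
\end{equation}
For $\vv\in\R^m$ let $\vv^\pm$ have the components $\max\{\pm v_i,0\}$, and put
\begin{align*}
F(x,\vv)&:=\tfrac1{1+q}\left(\la_+(x)|\vv^+|^{1+q}+\la_-(x)|\vv^-|^{1+q}\right),\\
f(x,\vv)&:=\D_\vv F(x,\vv)=\la_+(x)|\vv^+|^{q-1}\vv^+-\la_-(x)|\vv^-|^{q-1}\vv^-.
\end{align*}
Since $|\vv^\pm|$ is the distance from $\vv$ to an orthant, $F$ is convex in $\vv$. Minimizers of $\int_D(|\D\uu|^2+2F(x,\uu))$ solve $\Delta\uu=f(x,\uu)$ and may vanish on open sets. Their free boundary $\Gamma(\uu):=D\cap\p\{|\uu|>0\}$ was analyzed in \cite{AltPhi86,FotSha17} for $m=1$, and by Fotouhi, Shahgholian and Weiss \cite{FotShaWei21} for all $m$. See \cite{AndShaUraWei15} for $q=0$.

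\subsection{Almost minimizers}
We work with the following class.

\begin{definition}[Almost minimizers]\label{def:alm-min}
A map $\uu\in W^{1,2}(D;\R^m)$ is an \emph{almost minimizer} in $D$ if
$$
\int_{B_r(y)}\left(|\D\uu|^2+2F(x,\uu)\right)dx\le(1+Mr^\al)\int_{B_r(y)}\left(|\D\vv|^2+2F(x,\vv)\right)dx
$$
whenever $B_r(y)\Subset D$, $r<1$ and $\vv-\uu\in W^{1,2}_0(B_r(y);\R^m)$.
\end{definition}

De Silva, Jeon and Shahgholian developed the theory of such maps in \cite{DeSJeoSha23}, after treating $q=0$ in \cite{DeSJeoSha22}. The purpose of this paper is to prove the central theorem of \cite{DeSJeoSha23} by a more direct route. Almost minimizers have a $C^1$ representative (Proposition~\ref{prop:reg}), which we always use.

\subsection{Main results}
Let $\Sp$ be the set of unit vectors of $\R^m$ with nonnegative components, and write
$$
\ka:=\frac2{1-q}>2,\qquad\be_y^\pm:=\left(\frac{\la_\pm(y)}{\ka(\ka-1)}\right)^{\ka/2},\qquad\h_{\nu,\ee}(x):=(x\cdot\nu)_+^\ka\,\ee.
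$$
The \emph{half-space solutions} of the frozen system $\Delta\vv=f(y,\vv)$ are the elements of
$$
\Hf_y^\pm:=\{\pm\be_y^\pm\h_{\nu,\ee}\,:\,|\nu|=1,\ \ee\in\Sp\}.
$$
A \emph{blowup} of $\uu$ at $y$ is a limit in $C^1_{\loc}(\R^n)$, along some sequence $r\to0$, of
$$
\uu_{y,r}(x):=r^{-\ka}\uu(y+rx).
$$
As in \cite{DeSJeoSha23}, $\Gamma^\ka(\uu)$ consists of the points $y\in\Gamma(\uu)$ at which $\uu(x)=O(|x-y|^\xi)$ for some $\xi\in(\lceil\ka\rceil-1,\ka)$.

\begin{definition}[Regular set]\label{def:reg}
Let $\cR_\uu^\pm$ be the set of $y\in\Gamma^\ka(\uu)$ at which some blowup lies in $\Hf_y^\pm$. The \emph{regular set} is $\cR_\uu:=\cR_\uu^+\cup\cR_\uu^-$.
\end{definition}

In \cite{DeSJeoSha23} the constant $\be_y^+$ is written for profiles of either sign. For nonpositive profiles it has to be read as $\be_y^-$, since otherwise openness can fail. In either reading, every regular point of \cite{DeSJeoSha23} belongs to $\cR_\uu$; see Appendix~\ref{sec:def}.

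\begin{theorem}[Regularity of the regular set]\label{thm:reg-set}
Let $\uu$ be an almost minimizer in $D$. Then $\cR_\uu^+$, $\cR_\uu^-$ and $\cR_\uu$ are open in $\Gamma(\uu)$, and near each of their points $\Gamma(\uu)$ is a $C^{1,\al/2}$ hypersurface.
\end{theorem}

This is \cite[Theorem~3]{DeSJeoSha23}, with $\al/2$ in place of an exponent that depends on the constant of an epiperimetric inequality. The proof given there, the only earlier one known to us, combines a Weiss-type monotonicity formula, an optimal growth estimate on $\Gamma^\ka(\uu)$, and three results of \cite{FotShaWei21}: the epiperimetric inequality, the isolation of half-space solutions, and their characterization by energy. Openness takes a further blowup argument. We use none of these. (The growth estimate on all of $\Gamma^\ka(\uu)$, \cite[Theorem~2]{DeSJeoSha23}, is a separate result, which we recover only at regular points.) Theorem~\ref{thm:reg-set} follows instead from a statement whose hypothesis involves a single scale.

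\begin{theorem}[Flatness implies regularity]\label{thm:flat}
There are $\e_0,C>0$, depending only on $n,m,q,\al,M$, with the following property. Let $\uu$ be an almost minimizer in $D\Supset B_r$, and suppose that for some $\ee\in\Sp$
\begin{equation}\label{eq:flat}
\|\uu_{0,r}-\be_0^+\h_{e_n,\ee}\|_{W^{1,2}(B_1)}+r^{\al/2}\le\e\le\e_0.
\end{equation}
Then, in the cylinder $Q:=\{|x'|<r/100,\ |x_n|<r/100\}$,
\begin{equation}\label{eq:graph}
Q\cap\{|\uu|>0\}=Q\cap\{x_n>g(x')\}
\end{equation}
for a $C^{1,\al/2}$ function $g$ with $|g|<r/200$. For each point $y$ of its graph there is $\h_y\in\Hf_y^+$ such that
\begin{equation}\label{eq:rate}
\|\uu_{y,s}-\h_y\|_{W^{1,2}(B_1)}\le C\e\,(s/r)^{\al/2},\qquad0<s\le r/4.
\end{equation}
\end{theorem}

Two observations keep the proof short. First, by convexity, $|\vv-\h|^2$ is subharmonic whenever $\vv$ and $\h$ solve the same frozen system. This gives all the compactness needed to linearize at a half-space solution. Second, we do not center the iteration at a free boundary point. The only term of the linearized solution that grows under rescaling is a translation, and we remove it by moving the center vertically. The centers converge to one point on each vertical line, and these points turn out to be the whole free boundary. Openness, growth and uniqueness of blowups are thus obtained together.

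Improvement of flatness by linearization goes back to De Giorgi. It was applied to obstacle-type problems by Andersson \cite{And16,And16b}, whose method is the closest to ours. De Silva's viscosity version \cite{DeS11}, in which compactness comes from a Harnack inequality, was adapted to one-phase almost minimizers in \cite{DeSSav20} and to systems with $-1<q<0$ in \cite{DeSJeoSha25}. The linearized equation is not new either. The epiperimetric inequalities of \cite{Wei99,AndShaUraWei15,FotShaWei21} are themselves proved by linearizing at half-space solutions, and a boundary regularity theory for such equations is developed in \cite{ResRos24}. We prove the special case that we need. Only textbook facts on Sobolev spaces and the Laplacian \cite{GilTru01,HanLin97} are quoted.

\subsection{Plan of the paper}
Section~\ref{sec:reg} contains the interior estimate for almost minimizers. In Section~\ref{sec:nondeg} we compare them with solutions of the frozen system and deduce non-degeneracy. Section~\ref{sec:improve} carries out the linearization, and Section~\ref{sec:reg-set} iterates it to prove both theorems. Appendix~\ref{sec:def} concerns Definition~\ref{def:reg}.

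\subsection{Notation}
We write $x=(x',x_n)$, $B_r^+=B_r\cap\{x_n>0\}$, and
$$
\ga:=\al/2\in(0,1),\qquad\be_y:=\be_y^+,\qquad\|\cdot\|:=\|\cdot\|_{W^{1,2}(B_1)}.
$$
A constant is \emph{universal} if it depends only on $n,m,q,\al,M$. Unless stated otherwise, $C$ is universal. By \eqref{eq:M}, $1/C\le\be_y\le C$ and $|\be_x-\be_y|\le C|x-y|^\al$. We often use that, for $\rho\le1$,
\begin{equation}\label{eq:scale}
(\uu_{y,r})_{z,\rho}=\uu_{y+rz,\rho r},\qquad\|\ww_{z,\rho}\|\le\rho^{-\ka-n/2}\|\ww\|_{W^{1,2}(B_\rho(z))}.
\end{equation}
Note that $\ka q=\ka-2$. Hence, if $B_r(y)\Subset D$ and $r<1$, the rescaling $\uu_{y,r}$ of an almost minimizer is an almost minimizer in $B_1$, with coefficients $\la_\pm(y+r\,\cdot)$ and the same $M$.

\section{Regularity of almost minimizers}\label{sec:reg}

We begin with a version of \cite[Theorem~1]{DeSJeoSha23}, proved by the classical comparison with harmonic functions \cite{Anz83}.

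\begin{proposition}\label{prop:reg}
An almost minimizer $\uu$ in $B_1$ satisfies $\|\uu\|_{C^{1,\ga}(\overline{B_{3/4}})}\le CK$, where $K:=1+\|\uu\|$.
\end{proposition}

\begin{proof}
Fix $z\in B_{7/8}$ and $s\le1/16$. Let $\ww$ be harmonic in $B=B_s(z)$ with the boundary values of $\uu$, and set
$$
\Phi_\uu(s)^2:=\fint_{B_s(z)}\left(1+|\uu|^2+|\D\uu|^2\right),\qquad d^2:=\fint_B|\D(\uu-\ww)|^2=\fint_B\left(|\D\uu|^2-|\D\ww|^2\right).
$$
Poincar\'e's inequality gives $\fint_B|\uu-\ww|^2\le Cs^2d^2$, so $\Phi_\ww(s)\le\Phi_\uu(s)+Cd\le C\Phi_\uu(s)$. By convexity, $F(x,\ww)-F(x,\uu)\le C(1+|\ww|)|\ww-\uu|$. Almost minimality therefore yields $d^2\le Cs^\al\Phi_\uu(s)^2+Cs\,\Phi_\uu(s)\,d$, whence
\begin{equation}\label{eq:harm}
d\le Cs^\ga\Phi_\uu(s).
\end{equation}
Since $|\ww|^2+|\D\ww|^2$ is subharmonic,
$$
\Phi_\uu(s/2)\le\Phi_\ww(s/2)+Cd\le\Phi_\ww(s)+Cd\le(1+Cs^\ga)\Phi_\uu(s).
$$
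The product $\prod_k(1+C2^{-k\ga})$ converges, so $\Phi_\uu(s)\le CK$ for all $s\le1/16$. In particular $|\uu|+|\D\uu|\le CK$ a.e.\ in $B_{7/8}$.

Now let $\Psi(s)^2:=\min_{A\in\R^{m\times n}}\fint_{B_s(z)}|\D\uu-A|^2$. By \eqref{eq:harm} and the interior estimates for $\ww$,
$$
\Psi(\theta s)\le C\theta\,\Psi(s)+C\theta^{-n/2}Ks^\ga,\qquad0<\theta<1/2.
$$
Fixing $\theta$ with $C\theta\le\theta^\ga/2$ and iterating, we get $\Psi(s)\le CKs^\ga$ for all $z\in B_{7/8}$ and $s\le1/16$. This is Campanato's criterion for $[\D\uu]_{C^{0,\ga}(B_{3/4})}\le CK$.
\end{proof}

\section{Frozen solutions and non-degeneracy}\label{sec:nondeg}

From now on $\uu$ is an almost minimizer in $D$. For $y\in D$, a \emph{$y$-solution} is a $W^{1,2}$ weak solution of $\Delta\vv=f(y,\vv)$. As $f(y,\cdot)$ is $q$-H\"older continuous on $\R^m$, the $L^p$ and Schauder estimates show that $y$-solutions are $C^2$. The class of $y$-solutions is invariant under $\vv\mapsto\vv_{z,\rho}$ and contains $\mathbf0$ and $\Hf_y^\pm$.

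The first two lemmas express the convexity of the energy.

\begin{lemma}\label{lem:diff}
If $\ww$ is the difference of two $y$-solutions in $B_R$ and $R'<R$, then
\begin{equation}\label{eq:diff}
\sup_{B_{R'}}|\ww|+\|\D\ww\|_{L^2(B_{R'})}\le C(n,R,R')\|\ww\|_{L^2(B_R)}.
\end{equation}
\end{lemma}

\begin{proof}
The map $f(y,\cdot)$ is monotone, so $\ww\cdot\Delta\ww\ge0$ and $\Delta|\ww|^2\ge2|\D\ww|^2$. The mean value inequality bounds the first term, and integration against a cutoff function bounds the second.
\end{proof}

\begin{lemma}\label{lem:replace}
If $B_r(y)\Subset D$ and $r<1$, there is a $y$-solution $\vv$ in $B_1$ with
$$
\|\uu_{y,r}-\vv\|\le Cr^\ga\left(1+\|\uu_{y,r}\|\right).
$$
\end{lemma}

\begin{proof}
Let $\UU=\uu_{y,r}$, and let $\vv$ minimize $J(\vv)=\int_{B_1}(|\D\vv|^2+2F(y,\vv))$ in $\UU+W_0^{1,2}$. In $B_r(y)$ the ratios $\la_\pm/\la_\pm(y)$ and their inverses are at most $1+M^2r^\al$. Hence almost minimality gives $J(\UU)\le(1+Cr^\al)J(\vv)$. By the equation for $\vv$,
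$$
J(\UU)-J(\vv)=\int_{B_1}|\D(\UU-\vv)|^2+2\int_{B_1}\big(F(y,\UU)-F(y,\vv)-f(y,\vv)\cdot(\UU-\vv)\big),
$$
and the last integrand is nonnegative. Thus $\int_{B_1}|\D(\UU-\vv)|^2\le Cr^\al J(\UU)\le Cr^\al(1+\|\UU\|)^2$, and Poincar\'e's inequality finishes the proof.
\end{proof}

Next comes the usual barrier argument for non-degeneracy, applied to each sign separately.

\begin{lemma}\label{lem:dead}
There is a universal $c_0>0$ such that, if $\vv$ is a $y$-solution near $\overline{B_s(z)}$ and $|\vv^+|\le c_0s^\ka$ on $\p B_s(z)$, then $\vv^+(z)=\mathbf0$. The same holds for $\vv^-$.
\end{lemma}

\begin{proof}
Define $c_0$ by $c_0^{1-q}\ka(\ka+n-2)=1/M$, so that $\psi:=c_0|x-z|^\ka$ solves $\Delta\psi=\psi^q/M$. If $\vv^+(z)\ne\mathbf0$, then $|\vv^+|-\psi$ has a positive maximum at an interior point $\bar x$ of the ball. Let $\ee=\vv^+(\bar x)/|\vv^+(\bar x)|$. Then $\ee\cdot\vv\le|\vv^+|$ with equality at $\bar x$, so $\ee\cdot\vv-\psi$ is also maximal at $\bar x$. But
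$$
\Delta(\ee\cdot\vv)(\bar x)=\la_+(y)|\vv^+(\bar x)|^q>\psi(\bar x)^q/M=\Delta\psi(\bar x),
$$
a contradiction. For $\vv^-$, replace $\vv$ by $-\vv$ and exchange $\la_+$ and $\la_-$.
\end{proof}

We pass to almost minimizers by the iteration of \cite[Section~5]{DeSJeoSha23}.

\begin{proposition}[Non-degeneracy]\label{prop:nondeg}
There are universal $\de_*,r_*\in(0,1)$ such that, if $B_r(y)\Subset D$, $r\le r_*$ and $\|\uu_{y,r}\|\le\de_*$, then $\uu(y)=\mathbf0$.
\end{proposition}

\begin{proof}
Take $\vv$ from Lemma~\ref{lem:replace}. Lemma~\ref{lem:diff} gives $|\vv|\le C(\de_*+r_*^\ga)\le c_04^{-\ka}$ in $B_{3/4}$ if $\de_*$ and $r_*$ are small. By Lemma~\ref{lem:dead}, $\vv=\mathbf0$ in $B_{1/2}$. After decreasing $r_*$, we obtain
$$
\|\uu_{y,r/2}\|\le C\|\uu_{y,r}-\vv\|\le Cr_*^\ga\le\de_*.
$$
By induction $\|\uu_{y,2^{-k}r}\|\le\de_*$ for all $k$. Since $\uu$ is continuous, $\uu(y)=\mathbf0$.
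\end{proof}

\section{Improvement of flatness}\label{sec:improve}

The goal of this section is Proposition~\ref{prop:step}. We first treat the scalar equation that arises in the linearization.

\begin{lemma}\label{lem:linear}
Let $p>1$. Suppose that $w\in W^{1,2}(B_{3/4})$ vanishes in $\{x_n<0\}$ and solves
\begin{equation}\label{eq:linear}
\Delta w=p(p-1)x_n^{-2}\,w\quad\text{in }B_{3/4}^+.
\end{equation}
Then there are $a\in\R$ and $b\in\R^{n-1}$ such that, with $L=C(n,p)\|w\|_{L^2(B_{3/4})}$,
$$
|a|+|b|\le L,\qquad|w(x)-(x_n)_+^p(a+b\cdot x')|\le L|x|^{p+2}\quad\text{in }B_{1/2}.
$$
\end{lemma}

\begin{proof}
Normalize $\|w\|_{L^2(B_{3/4})}=1$, and note that $w$ is smooth in $B_{3/4}^+$. In this proof constants depend only on $n$, $p$ and the order of the derivatives involved.

\medskip\noindent\emph{Step 1.} By \eqref{eq:linear}, $w^\pm$ are subharmonic in $B_{3/4}^+$. For $0\le\eta\in C_c^\infty(B_{3/4})$ we may test this with $\eta\min\{w^\pm/\de,1\}\in W_0^{1,2}(B_{3/4}^+)$. Dropping a nonnegative term and letting $\de\to0$, we get $\int\D w^\pm\cdot\D\eta\le0$. So $w^\pm$ are subharmonic in all of $B_{3/4}$, and $w$ satisfies \eqref{eq:diff} for $R\le3/4$ by the mean value and Caccioppoli inequalities.

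Difference quotients of $w$ in the variables $x'$ satisfy the same hypotheses on smaller balls, and hence the same estimate. By induction, every tangential derivative $W=\p_{x'}^\mu w$, $|\mu|\ge0$, lies in $W^{1,2}_{\loc}(B_{3/4})$, solves \eqref{eq:linear}, and satisfies $|W|\le C$ in $Z:=\{|x'|\le1/2,\ 0<x_n\le1/2\}$.

\medskip\noindent\emph{Step 2.} With $t=x_n$, the equation for $W$ reads
$$
\p_t\big(t^{2p}\p_t(t^{-p}W)\big)=-t^p\Delta_{x'}W.
$$
Thus, for fixed $x'$, the function $t^{2p}\p_t(t^{-p}W)$ has a limit as $t\to0$. The limit is zero, for otherwise $|W|$ would blow up like $t^{1-p}$. Therefore
$$
\p_t(t^{-p}W)=-t^{-2p}\int_0^t\tau^p\Delta_{x'}W(x',\tau)\,d\tau.
$$
Suppose that, for some $\si\in[0,p]$, all tangential derivatives satisfy $|W|\le Ct^\si$ in $Z$. Then $|\p_t(t^{-p}W)|\le Ct^{\si+1-p}$, and integration from $t$ to $1/2$ gives $|W|\le Ct^{\min\{\si+1,p\}}$. Starting from $\si=0$, we reach $\si=p$ in finitely many steps.

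Consequently $\vp:=t^{-p}w$ and its tangential derivatives are bounded in $Z$, and $|\p_t\vp|\le Ct$. So $\vp_0:=\vp(\cdot,0+)$ exists, $\|\vp_0\|_{C^{1,1}}\le C$ and $|\vp-\vp_0|\le Ct^2$. Take $a=\vp_0(0)$ and $b=\D\vp_0(0)$.
\end{proof}

We can now improve the flatness of exact solutions, allowing the new profile to be translated.

\begin{lemma}\label{lem:improve}
There is a universal $C_1$ such that the following holds for every $\rho\in(0,1/6)$ and $0<\e\le\bar\e(\rho,n,m,q,M)$. Let $\vv$ be a $y$-solution in $B_1$ with
$$
\|\vv-\be_y\h_{\nu,\ee}\|_{L^2(B_1)}\le\e,\qquad|\nu|=1,\quad\ee\in\Sp.
$$
Then there are $t\in\R$, a unit vector $\tilde\nu$ and $\tilde\ee\in\Sp$ with $|t|+|\tilde\nu-\nu|+|\tilde\ee-\ee|\le C_1\e$ and
$$
\|\vv-\be_y(x\cdot\tilde\nu+t)_+^\ka\,\tilde\ee\|_{L^2(B_{3\rho})}\le C_1\e\rho^{\ka+1+n/2}.
$$
\end{lemma}

\begin{proof}
By rotation, let $\nu=e_n$. Fix $\rho$, and let $\vv_j$, $y_j$, $\ee_j$ satisfy the hypothesis with $\e_j\to0$; the coefficients may also depend on $j$. It suffices to prove the conclusion along a subsequence, with $C_1$ independent of $\rho$ and of the sequence. Write
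$$
\vv_j=\be_{y_j}(\h_j+\e_j\ww_j),\qquad\h_j:=\h_{e_n,\ee_j}.
$$
By Lemma~\ref{lem:diff}, $\ww_j$ is universally bounded in $L^\infty(B_{7/8})$ and in $W^{1,2}(B_{7/8})$. Along a subsequence, $\ee_j\to\ee$, and $\ww_j\to\ww$ weakly in $W^{1,2}(B_{7/8})$ and strongly in $L^2(B_{7/8})$.

\medskip\noindent\emph{Step 1.} We identify the equation for $\ww$. In $B_{7/8}$ we have $|\vv_j^-|\le C\e_j$, and $|\vv_j|\le C\e_j$ where $x_n\le0$. By Lemma~\ref{lem:dead}, for large $j$ we have $\vv_j^-=\mathbf0$ in $B_{3/4}$, and $\vv_j=\mathbf0$ on any given compact subset of $B_{3/4}\cap\{x_n<0\}$. The second fact shows that $\ww=\mathbf0$ in $B_{3/4}\cap\{x_n<0\}$. The first shows that in $B_{3/4}$
$$
\Delta\ww_j=\frac{G(\h_j+\e_j\ww_j)-G(\h_j)}{\e_j},\qquad G(\vv):=\ka(\ka-1)|\vv|^{q-1}\vv.
$$
As $G$ is smooth away from $\mathbf0$ and $|\h_j|^{q-1}=x_n^{-2}$ for $x_n>0$, in the limit
$$
\Delta\ww=\ka(\ka-1)x_n^{-2}\big(\ww-(1-q)(\ww\cdot\ee)\ee\big)\quad\text{in }B_{3/4}^+.
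$$
Since $\ka q=\ka-2$, the component $\ww\cdot\ee$ solves \eqref{eq:linear} with $p=\ka-1>1$. The components orthogonal to $\ee$ solve it with $p=\ka$. Lemma~\ref{lem:linear} provides universally bounded $a\in\R$, $b\in\R^{n-1}$ and $\cc\perp\ee$ such that
\begin{equation}\label{eq:expansion}
|\ww-\pp|\le C|x|^{\ka+1}\ \text{ in }B_{1/2},\qquad\pp:=(x_n)_+^{\ka-1}(a+b\cdot x')\,\ee+(x_n)_+^\ka\,\cc.
\end{equation}

\medskip\noindent\emph{Step 2.} We absorb $\pp$ into the profile. Set
$$
t_j:=\frac{\e_ja}\ka,\qquad\tilde\nu_j:=\frac{(\e_jb/\ka,1)}{|(\e_jb/\ka,1)|},\qquad\tilde\ee_j:=\frac{\ee_j+\e_j\cc}{|\ee_j+\e_j\cc|}.
$$
Then $\tilde\nu_j=(\e_jb/\ka,1)+o(\e_j)$, and $\tilde\ee_j=\ee_j+\e_j\cc+o(\e_j)$ because $\ee_j\cdot\cc\to0$. Hence, uniformly in $B_1$,
$$
(x\cdot\tilde\nu_j+t_j)_+^\ka\,\tilde\ee_j=\h_j+\e_j\pp+o(\e_j).
$$
Together with \eqref{eq:expansion} and the $L^2$ convergence of $\ww_j$, this gives both estimates for large $j$. Finally, replace the components of $\tilde\ee_j$ by their absolute values, so that $\tilde\ee_j\in\Sp$. Neither estimate gets worse, since $\ee_j$ and $\vv_j|_{B_{3/4}}$ have nonnegative components.
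\end{proof}

For almost minimizers, we trade the translation for a vertical move of the center.

\begin{proposition}[Improvement of flatness]\label{prop:step}
There are universal $\rho,\theta,\e_1\in(0,1)$ with the following property. Let $B_r(y)\Subset D$, $\ee\in\Sp$, $|\nu|=1$, $\nu\cdot e_n\ge1/2$, and
$$
\|\uu_{y,r}-\be_y\h_{\nu,\ee}\|\le\e\le\e_1,\qquad r^\ga\le\theta\e.
$$
Then there are $\tilde y=y+r\tau e_n$, a unit vector $\tilde\nu$ and $\tilde\ee\in\Sp$ such that $B_{\rho r}(\tilde y)\subset B_r(y)$ and
$$
|\tau|+|\tilde\nu-\nu|+|\tilde\ee-\ee|\le C\e,\qquad\|\uu_{\tilde y,\rho r}-\be_{\tilde y}\h_{\tilde\nu,\tilde\ee}\|\le\rho^\ga\e.
$$
\end{proposition}

\begin{proof}
We choose $\rho$ first, then $\theta$, then $\e_1$; the constants $C$ below do not depend on these choices. Lemma~\ref{lem:replace} gives a $y$-solution $\vv$ with $\|\uu_{y,r}-\vv\|\le C\theta\e\le\e$. Apply Lemma~\ref{lem:improve} to $\vv$, with $2\e$ in place of $\e$. For small $\e_1$ we have $\tilde\nu\cdot e_n\ge1/4$, so the hyperplane $\{x\cdot\tilde\nu+t=0\}$ contains a point $z=\tau e_n$ with $|\tau|\le C\e\le\rho$. Since $B_{2\rho}(z)\subset B_{3\rho}$, rescaling gives
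$$
\|\vv_{z,\rho}-\be_y\h_{\tilde\nu,\tilde\ee}\|_{L^2(B_2)}\le C\rho\e.
$$
By Lemma~\ref{lem:diff}, the same bound holds in $W^{1,2}(B_1)$. Using \eqref{eq:scale} and $|\be_{\tilde y}-\be_y|\le Cr^\al\le C\theta\e$, we conclude that
$$
\|\uu_{\tilde y,\rho r}-\be_{\tilde y}\h_{\tilde\nu,\tilde\ee}\|\le C\rho\e+C\rho^{-\ka-n/2}\theta\e.
$$
As $\ga<1$, we can fix $\rho<1/6$ and then $\theta$ so that each term is at most $\rho^\ga\e/2$.
\end{proof}

\section{Regularity of the regular set}\label{sec:reg-set}

It remains to iterate Proposition~\ref{prop:step} along each vertical line.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The universal constant $\e_0$ will be decreased finitely many times.

\medskip\noindent\emph{Step 1.} We construct $g$ and prove \eqref{eq:rate}. Fix $|x'|<r/100$ and put
$$
y_0=(x',0),\quad\nu_0=e_n,\quad\ee_0=\ee,\qquad r_k=\rho^kr/2,\quad\de_k=A\e\rho^{k\ga}.
$$
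The function $\h_{e_n,\ee}$ is homogeneous and independent of $x'$. So, for a large universal $A$, \eqref{eq:flat} and \eqref{eq:scale} give the case $k=0$ of
\begin{equation}\label{eq:induction}
\|\uu_{y_k,r_k}-\be_{y_k}\h_{\nu_k,\ee_k}\|\le\de_k,\qquad r_k^\ga\le\theta\de_k.
\end{equation}
Proposition~\ref{prop:step} then yields \eqref{eq:induction} for all $k$, with nested balls $B_{r_k}(y_k)$ centered on the vertical line through $y_0$, and with
$$
r_k^{-1}|y_{k+1}-y_k|+|\nu_{k+1}-\nu_k|+|\ee_{k+1}-\ee_k|\le C\de_k.
$$
The condition $\nu_k\cdot e_n\ge1/2$ persists because $\sum_k\de_k\le C\e$. The three sequences converge to limits $y=:(x',g(x'))$, $\nu_y$ and $\ee_y\in\Sp$, and
\begin{equation}\label{eq:limit}
r_k^{-1}|y-y_k|+|\nu_y-\nu_k|+|\ee_y-\ee_k|+|\be_y-\be_{y_k}|\le C\de_k.
\end{equation}
In particular, $|g|\le C\e r<r/200$ and $|\nu_y-e_n|\le C\e\le1/4$. Set $\h_y:=\be_y\h_{\nu_y,\ee_y}$.

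Given $s\le r/4$, choose $k$ with $r_{k+1}<2s\le r_k$. Then $B_s(y)\subset B_{r_k}(y_k)$, so \eqref{eq:induction} and \eqref{eq:scale} give
$$
\Big\|\uu_{y,s}-\be_{y_k}\h_{\nu_k,\ee_k}\Big(\cdot+\frac{y-y_k}s\Big)\Big\|\le C\de_k.
$$
By \eqref{eq:limit} and $\ka>2$, the function subtracted here is within $C\de_k$ of $\h_y$ in $C^1(\overline{B_1})$. Since $\de_k\le C\e(s/r)^\ga$, \eqref{eq:rate} follows.

\medskip\noindent\emph{Step 2.} We prove \eqref{eq:graph}. Let $y$ be on the graph and $0<s\le r/4$. By \eqref{eq:rate} and Proposition~\ref{prop:reg},
\begin{equation}\label{eq:bound}
\|\uu_{y,s}\|_{C^{1,\ga}(\overline{B_{3/4}})}\le C.
\end{equation}
Thus $\uu_{y,s}-\h_y$ has a universal Lipschitz constant in $B_{3/4}$ and $L^2$ norm at most $C\e$. Its modulus at $e_n/2$ is therefore at most $C\e^{2/(n+2)}$. As $|\h_y(e_n/2)|\ge1/C$, we get $\uu(y+se_n/2)\ne\mathbf0$.

On the other side, $\h_y$ vanishes in $B_{1/4}(-e_n/2)$. Hence $\|\uu_{y-se_n/2,\,s/4}\|\le C\e\le\de_*$, and $\uu(y-se_n/2)=\mathbf0$ by Proposition~\ref{prop:nondeg}. By continuity $\uu(y)=\mathbf0$. The points $y$ and $y\pm se_n/2$ cover $Q$, so \eqref{eq:graph} holds.

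\medskip\noindent\emph{Step 3.} We show that $g\in C^{1,\ga}$. Let $y\ne\bar y$ be on the graph, so that $d:=|\bar y-y|\le r/32$. Put $s=8d$ and $z=(\bar y-y)/s$. Since $\uu_{\bar y,s}=\uu_{y,s}(\cdot+z)$ and $|z|=1/8$, \eqref{eq:rate} gives
$$
\|\h_y(\cdot+z)-\h_{\bar y}\|_{L^2(B)}\le C\e(d/r)^\ga,\qquad B:=B_{1/8}(e_n/2).
$$
In $B$, both $(x+z)\cdot\nu_y$ and $x\cdot\nu_{\bar y}$ are at least $1/8$. As $t\mapsto t^{1/\ka}$ is Lipschitz away from $0$, the same bound holds for the affine function
$$
|\h_y(x+z)|^{1/\ka}-|\h_{\bar y}(x)|^{1/\ka}=\be_y^{1/\ka}(x+z)\cdot\nu_y-\be_{\bar y}^{1/\ka}\,x\cdot\nu_{\bar y},
$$
and hence for its coefficients. Since $\nu_y$ and $\nu_{\bar y}$ are unit vectors, we obtain
$$
|(\bar y-y)\cdot\nu_y|\le C\e\,d\,(d/r)^\ga,\qquad|\nu_y-\nu_{\bar y}|\le C\e(d/r)^\ga.
$$
Recall that $|\nu_y-e_n|\le C\e$. The first inequality then shows that $d\le2|\bar y'-y'|$, and next that $g$ is differentiable, with $\nu_y$ normal to its graph at $y$. The second shows that $\D g\in C^{0,\ga}$.
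\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg-set}]
Replacing $\uu$ by $-\uu$ exchanges $\la_+$ and $\la_-$, so it suffices to consider $x_0\in\cR_\uu^+$. After a translation and a rotation, $x_0=0$ and $\be_0\h_{e_n,\ee}$ is a blowup at $0$. Then \eqref{eq:flat} holds with $\e=\e_0$ for some small $r$. By Theorem~\ref{thm:flat}, $\Gamma(\uu)\cap Q$ is the graph of a $C^{1,\al/2}$ function.

Let $y$ be any point of this graph. By \eqref{eq:bound}, $\uu(x)=O(|x-y|^\ka)$, so $y\in\Gamma^\ka(\uu)$. By \eqref{eq:rate} and \eqref{eq:bound}, $\uu_{y,s}\to\h_y$ in $C^1(\overline{B_{3/4}})$ as $s\to0$. Since $\uu_{y,s}(x)=R^\ka\uu_{y,Rs}(x/R)$ for all $R>0$ and $\h_y$ is homogeneous, the convergence holds in $C^1_{\loc}(\R^n)$. Thus $\Gamma(\uu)\cap Q\subset\cR_\uu^+$, which proves openness.
\end{proof}

\appendix
\section{On the definition of the regular set}\label{sec:def}

Let $\cR'$ be the set of $y\in\Gamma^\ka(\uu)$ with a blowup $\be_y^+\h_{\nu,\ee}$, where $\ee$ is an arbitrary unit vector. This is the literal definition in \cite{DeSJeoSha23}. By Lemma~\ref{lem:replace}, a blowup at $y$ is a limit of $y$-solutions in $W^{1,2}(B_1)$, and so is one itself. Substitution shows that $(x\cdot\nu)_+^\ka\,\mathbf a$ is a $y$-solution exactly when $|\mathbf a^+|\in\{0,\be_y^+\}$ and $|\mathbf a^-|\in\{0,\be_y^-\}$. If also $|\mathbf a|=\be_y^+$, then either $\mathbf a^-=\mathbf0$, or $\mathbf a^+=\mathbf0$ and $\be_y^+=\be_y^-$. Therefore
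$$
\cR'=\cR_\uu^+\cup\big(\cR_\uu^-\cap\{\la_+=\la_-\}\big)\subset\cR_\uu,
$$
and Theorem~\ref{thm:reg-set} applies at every point of $\cR'$. The second part of this union need not be open in $\Gamma(\uu)$, which is why $\be_y^-$ appears in Definition~\ref{def:reg}.

\begin{example}
Let $m=1$, $D=B_1$, $\la_-\equiv\ka(\ka-1)$ and $\la_+(x)=\la_-+|x|^2$. The function $u=-(x_n)_+^\ka$ solves $\Delta u=f(x,u)$, so by convexity it is a minimizer. It is its own blowup at every free boundary point, while $\be_y^+=1$ only for $y=0$. Hence $\cR'=\{0\}$, whereas $\cR_u=\Gamma(u)=B_1\cap\{x_n=0\}$.
\end{example}

\end{document}
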